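\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Con}{\mathfrak C}
\newcommand{\Id}{\mathfrak I}

\title{\scshape Congruences on the Endomorphism Monoid of a Finite Free Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every nontrivial locally finite variety, the number of congruences on the endomorphism monoid of the free algebra of rank $n$ is either bounded by a polynomial in $n$ or is at least a positive multiple of $2^n$. Boolean algebras show that the second bound is sharp. The growth is polynomial exactly when the variety is a matrix power of a variety of group actions with constants, or is affine over a finite simple ring. In all other varieties the Rees congruences alone give the lower bound.
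\end{abstract}

{\small\noindent\textbf{Keywords:} Endomorphism monoid, Congruences, Locally finite variety, Independence algebra

\noindent\textbf{Mathematics Subject Classification:} 20M20, 08A35, 08B20}

\section{Introduction}

The theory of congruences on monoids of mappings begins with two theorems of Mal'cev, which describe the congruences on the full transformation monoid $\mathcal T_n$ \cite{Mal52} and on the monoid of $n\times n$ matrices over a field \cite{Mal53}. Both monoids have very few congruences. For $\mathcal T_n$, and for matrices over a fixed finite field, the number is polynomial in $n$. Descriptions are now also available for diagram monoids \cite{EMRT}, for direct products of transformation and matrix monoids \cite{ABG}, and for ideals in many categories \cite{ER}.

Mal'cev's monoids are endomorphism monoids of free algebras. Their resemblance is usually explained by the fact that sets and vector spaces are independence algebras \cite{Gould,CS}, as are free group actions. Brookes \cite{Brookes} described the congruences on the partial automorphism monoid $G\wr\mathcal I_n$ of a free action of a group $G$, and found that for finite $G$ their number again grows polynomially.

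Each of these results starts from a chosen family. It is natural to ask instead which algebras are responsible for the phenomenon, and what happens for all the others. We answer this for endomorphism monoids of free algebras in all locally finite varieties, with no restriction on the signature.

Let $S_n$ be the endomorphism monoid of the free algebra of rank $n$ in a nontrivial locally finite variety $\V$. Our main result, Theorem~\ref{main}, says that \emph{either the number of congruences on $S_n$ is polynomially bounded, or there is $\varepsilon>0$ such that $S_n$ has at least $\varepsilon 2^n$ ideals for every $n$.} It also identifies the varieties of the first kind: \emph{they are the matrix powers of varieties of group actions with constants, and the affine varieties over finite simple rings.} Thus polynomial growth occurs only for independence algebras and their matrix analogues. The gap cannot be widened, since for Boolean algebras there are $3\cdot2^n-1$ congruences when $n\geq2$.

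The closest classifications in universal algebra concern freeness or numbers of models. Kearnes, Kiss and Szendrei \cite{KKS}, extending a theorem of Givant, determine the varieties whose finitely generated members are free. Kearnes, Moorhead and Szendrei \cite{KMS} determine the locally finite varieties in which subalgebras of free algebras are free. Up to a convention on nullary operations, these are the members of our list with matrix size one. Idziak, McKenzie and Valeriote \cite{IMV} describe the locally finite varieties with polynomially many models. That class differs from ours: it contains the $\mathbb Z_4$-modules, and omits the actions of nontrivial groups. Our proof relies on the Kiss--Valeriote theorem \cite{KV}, on the description of minimal abelian varieties \cite{KKV,Sz}, and on tame congruence theory \cite{HM}, from which we also take the method of localizing at an idempotent.

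Section 2 fixes notation and states the results that we quote. In Section 3 we decompose congruences, for the varieties on our list, into pieces drawn from a bounded number of chains. In Section 4 we construct exponentially many ideals for every other variety, first in the nonabelian case and then in the abelian case. Section 5 contains the main theorem and examples.

\section{Preliminaries}

Throughout, $\V$ is a nontrivial locally finite variety, $\mathbf F_n$ is its free algebra on $x_1,\dots,x_n$, where $n\geq1$, and $S_n=\End(\mathbf F_n)$. For a monoid $S$ we write $\Con(S)$ for the set of congruences and $\Id(S)$ for the set of nonempty two-sided ideals. Distinct ideals have distinct Rees congruences, so $|\Id(S)|\leq|\Con(S)|$. Maps are composed from right to left.

\subsection{Endomorphisms as term maps}

We identify terms that are equal throughout the variety. A term \emph{depends} on a variable if it does so in some algebra of the variety, and is \emph{constant} if it depends on no variable.

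For $m,n\geq1$, a \emph{term map} $s\colon n\to m$ is a tuple $(s_1,\dots,s_m)$ of $n$-ary terms. Its \emph{size} is $\max(m,n)$. It induces a function $A^n\to A^m$ for each $\mathbf A\in\V$, and term maps are composed as these functions are. The term maps $n\to n$ form a monoid, with identity $\id_n$, that is anti-isomorphic to $S_n$.

We put $(s\oplus t)(\bar x,\bar y)=(s(\bar x),t(\bar y))$, and write $s^{\oplus k}$ for the sum of $k$ copies of $s$, omitting it if $k=0$. We write $s\preceq t$ if $s=atb$ for some term maps $a,b$, and $s\sim t$ if $s\preceq t\preceq s$. Both relations are compatible with $\oplus$.

\begin{lemma}\label{antichains}
Order the $\sim$-classes of term maps of size at most $n$ by $\preceq$. Then $|\Id(S_n)|$ is the number of nonempty antichains of these classes.
\end{lemma}

\begin{proof}
Adding unused variables and repeating components preserves the $\sim$-class, so each class contains a map $n\to n$. On such maps $\preceq$ is the $\mathcal J$-order, and an ideal is determined by its maximal $\mathcal J$-classes.
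\end{proof}

Let $e$ be a unary term with $ee=e$. A term map $s\colon n\to m$ is \emph{$e$-local} if $s=e^{\oplus m}se^{\oplus n}$. The unary $e$-local terms form a finite monoid $M_e$ with identity $e$, and we denote its group of units by $G_e$.

\subsection{Abelian varieties}

An algebra is \emph{abelian} if it satisfies the \emph{term condition}
\[
t(\bar a,\bar u)=t(\bar a,\bar v)\ \Longrightarrow\ t(\bar b,\bar u)=t(\bar b,\bar v)
\]
for all terms $t$ and all tuples of elements. A variety is abelian if all its members are.

\begin{theorem}[\cite{KV}]\label{hamiltonian}
In a locally finite abelian variety, every nonempty subalgebra of an algebra is a class of some congruence on that algebra.
\end{theorem}

Apply this to the subalgebra generated by $y$, $z$ and $t(y,\bar x)$ in a free algebra. It must contain $t(z,\bar x)$. So, as observed by Klukovits \cite{Kl}, for each term $t$ there is a ternary term $k$ with
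\begin{equation}\label{klukovits}
t(z,\bar x)=k(t(y,\bar x),y,z).
\end{equation}

We denote by $\W$ the variety obtained from $\V$ by adding a nullary symbol $c$ and no new identities. Its terms have the form $t(c,\bar x)$, for a unique term $t(y,\bar x)$ of $\V$. Hence $\W$ is locally finite. If $\V$ is abelian then so is $\W$.

A \emph{Mal'cev term} is a term $m$ with $m(x,y,y)=x=m(y,y,x)$. An abelian variety with a Mal'cev term is called \emph{affine}. If $\V$ is affine then there is a finite ring $R$ with the following properties \cite[Chapter 9]{FM}. Each algebra in $\W$ is an $R$-module with zero $c$. The operations $x-y+z$ and $rx+(1-r)y$, for $r\in R$, are terms of $\V$. Each $n$-ary term of $\W$ is uniquely of the form
\[
r_1x_1+\dots+r_nx_n+p,
\]
where $r_i\in R$ and $p$ belongs to the module $P$ of nullary terms of $\W$, and all these expressions are terms. We say that $\V$ is affine \emph{over $R$}.

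\subsection{Varieties of independence type}

\begin{definition}\label{type}
We say that $\V$ is a \emph{matrix power of a variety of group actions with constants} if there are an idempotent unary term $e$ and term maps $\pi\colon1\to\kappa$ and $\sigma\colon\kappa\to1$ such that
\begin{enumerate}[label=(\roman*)]
\item $\sigma\pi=\id_1$ and $\pi\sigma=e^{\oplus\kappa}$;
\item every $e$-local term is constant or has the form $g(x_i)$ with $g\in G_e$.
\end{enumerate}
We say that $\V$ has \emph{independence type} if it is such a matrix power or is affine over a finite simple ring.
\end{definition}

This is the usual notion of a $\kappa$-th matrix power, up to term equivalence. By (i), each algebra is identified with $U^\kappa$, where $U$ is the image of $e$. By (ii), $U$ is a $G_e$-act with some named constants. The term operations are those in which each output coordinate is either a named constant or a translate of one input coordinate.

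We shall also use the following information about minimal varieties.

\begin{theorem}[see \cite{HM,KKV,Sz}]\label{minimal}
Let $\mathbf A$ be a smallest nontrivial algebra in a minimal subvariety of $\V$. Then at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\mathbf A$ generates an affine variety over a finite simple ring, or a matrix power of the variety of sets or of pointed sets;
\item the operations of $\mathbf A$ preserve a partial order other than equality;
\item some idempotent unary polynomial of $\mathbf A$ has a two-element image $U$, and every operation on $U$ is the restriction of a polynomial of $\mathbf A$.
\end{enumerate}
\end{theorem}

Here a polynomial is a term operation in which some variables are replaced by elements. The algebra $\mathbf A$ is simple. If it is abelian then (i) is the classification in \cite{KKV,Sz}; see also \cite{KS}. Otherwise it has type $\mathbf3$, $\mathbf4$ or $\mathbf5$ in the sense of \cite{HM}. Type $\mathbf3$ gives (iii), and the other two types give (ii) by \cite[Theorem 5.26]{HM}.

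\section{Decomposing Congruences}

In this section $\V$ has independence type. As in \cite{ER}, it is convenient to work in a category. We use categories of two kinds, each with a sequence of finite objects $X_m$.

In the \emph{act case} we fix a finite group $G$ and a finite, possibly empty, $G$-act $C$. We put
\[
X_m=C\sqcup Gx_1\sqcup\dots\sqcup Gx_m,
\]
where the orbits $Gx_i$ are free, and we allow $m=0$ only if $C\neq\emptyset$. The morphisms are the $G$-act homomorphisms fixing $C$ pointwise.

In the \emph{linear case} we fix a finite field $K$ and finite dimensional $K$-spaces $T$ and $Q$, and we write $G=K^*$. For $m\geq0$ we put
\[
X_m=T\oplus K^m\oplus Q.
\]
The morphisms are the linear maps that fix $T$ pointwise and commute with the projections to $Q$.

\begin{lemma}\label{model}
There are a category of one of these kinds and an integer $\kappa$, both depending only on $\V$, such that each $S_n$ is isomorphic to $\End(X_N)$ for some $N\leq\kappa n$.
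\end{lemma}

\begin{proof}
For a matrix power, $s\mapsto\pi^{\oplus n}s\sigma^{\oplus n}$ is an isomorphism from the monoid of term maps $n\to n$ to that of $e$-local maps $\kappa n\to\kappa n$. This gives the act case, with $G=G_e$ and with $C$ the set of constant members of $M_e$.

Now let $\V$ be affine over $R=M_\kappa(K)$. The free algebra of rank $n$ in $\W$ is the module $Z=R^n\oplus P$. For an element $t=t(c,\bar x)$ of $Z$, let $\partial t\in R$ be the coefficient of $y$ in $t(y,\bar x)$. Then
\[
\partial(t+t')=\partial t-1+\partial t',\qquad \partial(rt)=r\,\partial t+1-r.
\]
So $\eta=1-\partial$ is a linear surjection $Z\to R$, and $\mathbf F_n=\eta^{-1}(1)$. By considering the images of the $x_i$, we see that $S_n$ is the monoid of linear maps $a\colon Z\to Z$ that fix $P$ pointwise and satisfy $\eta a=\eta$.

By Morita equivalence we may replace these data by a $K$-space $Z_0$, a subspace $P_0$ of codimension $\kappa n$, and a surjection $\eta_0\colon Z_0\to K^\kappa$. Put $T=P_0\cap\ker\eta_0$ and choose complements so that
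\[
P_0=T\oplus P_1,\qquad\ker\eta_0=T\oplus Y,\qquad Z_0=T\oplus Y\oplus Q\oplus P_1.
\]
The dimensions of $T$ and $Q$ do not depend on $n$, and $N=\dim Y\leq\kappa n$. The conditions on $a$ say that $a-1$ vanishes on $T\oplus P_1$ and has image in $T\oplus Y$. Restriction to $T\oplus Y\oplus Q$ is therefore an isomorphism onto $\End(X_N)$.
\end{proof}

In both cases $X_m$ is a retract of $X_{m+1}$, surjective morphisms have right inverses, and injective morphisms have left inverses. The image of a morphism $a$ is isomorphic to $X_m$ for a unique $m=\rk(a)$. So $a=\iota\pi$, where $\pi$ is a surjection onto $X_m$ and $\iota$ is an injection. It follows that $\End(X_N)$ is regular and that its ideals form a chain.

Fix $N$, and let $\mathcal C$ be the full subcategory on the objects $X_m$ with $m\leq N$. A congruence on $\mathcal C$ is an equivalence relation on each set of parallel morphisms, compatible with composition. Every congruence on $\End(X_N)$ is the restriction of one on $\mathcal C$: relate $a$ and $b$ when $uav$ and $ubv$ are related for all $u,v$ that make them endomorphisms of $X_N$. It is therefore enough to count congruences on $\mathcal C$.

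For $\alpha\colon X_i\to X_j$ and $g\in G$, let $\alpha\oplus g_l\colon X_{i+l}\to X_{j+l}$ extend $\alpha$ by sending each of the $l$ new generators to $g$ times the corresponding new generator. Put $h=4$ in the act case and $h=4+\dim T+\dim Q$ in the linear case.

\begin{definition}
A pair of morphisms is \emph{special} if it has the form
\[
(\alpha\oplus1_l,\ \beta\oplus g_l),\qquad\text{where }\alpha,\beta\colon X_i\to X_j,\quad i,j\leq h,\quad g\in G,\quad l\geq0.
\]
For a congruence $\rho$ on $\mathcal C$, let $\rho'$ be the congruence generated by the special pairs in $\rho$.
\end{definition}

We shall prove that $\rho=\rho'$. Composing a pair with an injection on the left, or with a surjection on the right, does not change the congruence that it generates. In particular, we may freely renumber generators or change bases. We begin with automorphisms. In the act case, the reduction to a tuple with almost all entries equal follows the treatment of invariant subgroups in \cite[Section 4]{Brookes}.

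\begin{lemma}\label{groups}
If $\gamma\in\Aut(X_m)$ and $1\mathrel\rho\gamma$, then $1\mathrel{\rho'}\gamma$.
\end{lemma}

\begin{proof}
We may assume that $m>h$. The automorphisms related to $1$ by $\rho$ and by $\rho'$ form normal subgroups $H\supseteq H'$ of $\Aut(X_m)$.

In the act case, $\gamma$ induces a permutation $\bar\gamma$ of the free orbits. Suppose that $\bar\gamma\neq1$, and take a transposition that does not commute with it. The commutator of this transposition with $\gamma$ moves at most four generators, so lies in $H'$. The image of $H'$ in the symmetric group then contains the alternating group. So, after multiplying $\gamma$ by an element of $H'$, we may always assume that $\bar\gamma\in\{1,(1\ 2)\}$.

Write $\gamma(x_i)=u_ix_i$ for $i\geq3$, and put $g=u_3$. For $i\geq4$ and $\tau=(3\ i)$, the commutator $\gamma^{-1}\tau\gamma\tau$ fixes all generators other than $x_3$ and $x_i$, so lies in $H'$. Its conjugate $\nu_i$ by $(1\ 3)$ sends $x_i$ to $gu_i^{-1}x_i$ and fixes all generators other than $x_1$ and $x_i$. Thus $\gamma\nu_4\cdots\nu_m$ has the form $\beta\oplus g_{m-2}$. It lies in $H'$, and hence so does $\gamma$.

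In the linear case, write
\[
\gamma=\begin{pmatrix}1&B&*\\0&A&D\\0&0&1\end{pmatrix},\qquad A\in\mathrm{GL}_m(K).
\]
First suppose that $A-gI$ has rank at most $2$ for some $g\in G$. Put $U=\im(A-gI)+\im D$ and $Y=\ker(A-gI)\cap\ker B$. Choose a complement $Y_2$ to $U\cap Y$ in $Y$, and a complement $Y_1\supseteq U$ to $Y_2$ in $K^m$. Then $\dim Y_1\leq h$, and relative to this decomposition $\gamma=\beta\oplus g_l$. Hence $\gamma\in H'$.

This covers scalar $A$. If $A$ is not scalar, take a transvection that does not commute with $A$. Its commutator with $\gamma$ has a middle block $A'$ with $1\leq\rk(A'-I)\leq2$, so lies in $H'$. The image of $H'$ in $\mathrm{GL}_m(K)$ is thus a noncentral normal subgroup, and contains $\mathrm{SL}_m(K)$. After multiplying $\gamma$ by an element of $H'$ we have $\rk(A-I)\leq1$, a case already covered.
\end{proof}

Say that $\rho$ \emph{collapses} $X_m$ if it relates the identity of $X_m$ to a noninvertible endomorphism.

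\begin{lemma}\label{onesided}
Suppose that $\rho$ does not collapse $X_m$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi,\pi_1\colon X_l\to X_m$ have a common right inverse and $\pi\mathrel\rho\pi_1$, then $\pi\mathrel{\rho'}\pi_1$.
\item If $\iota,\iota_1\colon X_m\to X_l$ have a common left inverse and $\iota\mathrel\rho\iota_1$, then $\iota\mathrel{\rho'}\iota_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the act case. In (i) we may assume that both maps fix $X_m$ pointwise. For $j>m$, restrict them to $X_m\sqcup Gx_j$. The images of $x_j$ involve at most two generators, so the restrictions form a special pair in $\rho$, after renumbering. Now take any two retractions $X_l\to X_m$ that agree off $Gx_j$ and send $x_j$ to $\pi(x_j)$ and $\pi_1(x_j)$ respectively. They are obtained by composing this special pair with a single morphism on the right. So we can pass from $\pi$ to $\pi_1$ within $\rho'$ by changing one generator at a time.

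In (ii), if $m\leq1$ then both images lie in a copy of $X_j$ with $j\leq2$, and the pair reduces to a special one. Let $m\geq2$, and assume that $\iota$ is the inclusion. Suppose that $\iota_1$ sends some generator into $Gx_j$ with $j>m$. It sends another into $Gx_i$ for some $i\neq j$. Choose a retraction $u\colon X_l\to X_m$ with $u(x_j)=u(x_i)$. Then $u\iota=1$ and $u\iota_1$ is not invertible, contrary to the hypothesis. So $\iota_1$ maps into $X_m$, and the common left inverse gives $\iota_1=\iota$.

In the linear case, passing to dual spaces interchanges the roles of $T$ and $Q$, and interchanges (i) and (ii). So we prove only (i). After an automorphism of $X_l$, we may assume that $\pi$ is the standard projection of $X_l=X_m\oplus K^{l-m}$ and that the common right inverse is the inclusion. Then $\pi_1-\pi$ is given by a linear map $\delta\colon K^{l-m}\to T\oplus K^m$.

Suppose that $\delta(u)\notin T$ for some $u$. Choose a functional $f$ on $X_m$ with $f(T)=0$ and $f(\delta(u))=-1$. The morphism $v(z)=z+f(z)u$ satisfies $\pi v=1$, whereas $\pi_1v$ annihilates $\delta(u)$. This contradicts the hypothesis, so $\im\delta\subseteq T$. On factoring out $\ker\delta$ we obtain a pair $(\alpha\oplus1_m,\beta\oplus1_m)$ with $\alpha,\beta\colon X_i\to X_0$ and $i\leq\dim T$, and this pair is special.
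\end{proof}

\begin{theorem}\label{decomposition}
Every congruence on $\mathcal C$ is generated by the special pairs that it contains.
\end{theorem}

\begin{proof}
Let $a\mathrel\rho b$, with $m=\rk(a)\geq\rk(b)$. We show that $a\mathrel{\rho'}b$ by induction on $\rk(a)+\rk(b)$. Factorize $a=\iota\pi$ through $X_m$, and choose $\iota',\pi'$ with $\iota'\iota=1=\pi\pi'$.

Suppose that $\rho$ collapses $X_m$. Choose an idempotent $\theta\in\End(X_m)$ of rank $m-1$ such that $(1,\theta)$ is special. Every noninvertible endomorphism lies in the ideal generated by $\theta$. So $\theta$ becomes an idempotent unit in the finite monoid $\End(X_m)/\rho$, which means that $1\mathrel\rho\theta$. Therefore $a\mathrel{\rho'}\iota\theta\pi$, and induction applies to $(\iota\theta\pi,b)$.

Otherwise $\gamma=\iota'b\pi'$, which is $\rho$-related to $1$, is invertible. Put
\[
\pi_1=\gamma^{-1}\iota'b,\qquad\iota_1=b\pi'\gamma^{-1}.
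\]
Then $\pi_1\mathrel\rho\pi$, $\iota_1\mathrel\rho\iota$ and $\pi_1\pi'=1=\iota'\iota_1$. Factorize $b=\iota_2\pi_2$ through $X_m$. Both factors of $\gamma=(\iota'\iota_2)(\pi_2\pi')$ are invertible, so
\[
\iota_1\gamma\pi_1=\iota_2(\pi_2\pi')\gamma^{-1}(\iota'\iota_2)\pi_2=b.
\]
Lemmas~\ref{groups} and~\ref{onesided} now give $a=\iota\pi\mathrel{\rho'}\iota_1\gamma\pi_1=b$.
\end{proof}

\begin{corollary}\label{upper}
If $\V$ has independence type then there are integers $\kappa,w$ such that $|\Con(S_n)|\leq(\kappa n+2)^w$ for all $n$.
\end{corollary}

\begin{proof}
Let $w$ be the number of triples $(\alpha,\beta,g)$ in the definition of a special pair. It does not depend on $N$. For a fixed triple, the pair with index $l$ is obtained from that with index $l+1$ by composing with an inclusion and a retraction. So the indices of the pairs that lie in $\rho$ form an initial segment, possibly empty, of $\{0,\dots,N\}$. These $w$ segments determine $\rho$.
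\end{proof}

\section{Constructing Ideals}

We now turn to the varieties that do not have independence type. By Lemma~\ref{antichains}, our task is to find many antichains of term maps of small size.

\subsection{Nonabelian varieties}

\begin{definition}
A \emph{rank function} assigns a real number $\lambda(s)\geq0$ to each term map $s$, in such a way that $\lambda(\id_1)>0$, that $\lambda(s\oplus t)=\lambda(s)+\lambda(t)$, and that $s\preceq t$ implies $\lambda(s)\leq\lambda(t)$. Its \emph{value group} is the subgroup of $\mathbb R$ generated by its values.
\end{definition}

The definition imitates that of a Sylvester rank function on a ring. Each nontrivial finite $\mathbf A\in\V$ gives a rank function, defined for $s\colon n\to m$ by
\[
\lambda_{\mathbf A}(s)=\log|s(A^n)|.
\]
Image sizes of tuples of terms are studied under the name of dispersion in \cite{RG}.

\begin{lemma}\label{primes}
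If $\mathbf B\in\V$ is finite and nonabelian then the value group of $\lambda_{\mathbf B}$ is not finitely generated.
\end{lemma}

\begin{proof}
Let $t(\bar y,\bar x)$ violate the term condition in $\mathbf B$. Let $w(\bar a,\bar b)$ be the size of the image of $\bar x\mapsto(t(\bar a,\bar x),t(\bar b,\bar x))$. The violation gives $w(\bar a,\bar b)>w(\bar a,\bar a)$ for some $\bar a,\bar b$, so $w$ is not constant. On $\mathbf B$, the term map
\[
\big(\bar y,\bar z,\ t(\bar y,\bar x_1),t(\bar z,\bar x_1),\ \dots,\ t(\bar y,\bar x_j),t(\bar z,\bar x_j)\big)
\]
has an image of size $\sum_{\bar a,\bar b}w(\bar a,\bar b)^j$. It suffices to show that infinitely many primes divide members of this sequence. This is a case of a theorem of P\'olya \cite{Polya}, and we include the argument.

List the numbers $w(\bar a,\bar b)$, with repetitions, and divide them by their greatest common divisor to obtain $w_1,\dots,w_r$. Then $u_j=\sum_iw_i^j$ tends to infinity. Suppose that all prime divisors of the $u_j$ lie in a finite set $\Pi$. Let $j\geq r$ be divisible by $(p-1)p^{r-1}$ for every $p\in\Pi$. Modulo $p^r$, the number $u_j$ is congruent to the number of $i$ with $p\nmid w_i$, which lies between $1$ and $r$. So $p^r\nmid u_j$. Hence $u_j\leq\prod_{p\in\Pi}p^r$ for infinitely many $j$, a contradiction.
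\end{proof}

\begin{lemma}\label{super}
If $\V$ is nonabelian and has a rank function $\mu$ with cyclic value group, then $|\Id(S_n)|^{1/n}\to\infty$.
\end{lemma}

\begin{proof}
By local finiteness $\V$ has a finite nonabelian member $\mathbf B$. Put $v(s)=(\lambda_{\mathbf B}(s),\mu(s))$. The differences $v(s)-v(t)$ form a subgroup $\Lambda$ of $\mathbb R^2$. By Lemma~\ref{primes} the two rank functions are not proportional, so $\Lambda$ spans $\mathbb R^2$. Hence there are term maps $p,q$ such that $v(p)-v(q)$ has first coordinate greater than $1$ and second coordinate less than $-1$.

The group $\Lambda$ is not finitely generated, so it is not discrete. Given $M$, choose $M$ distinct elements of $\Lambda\cap(-\frac12,\frac12)^2$. By additivity we can write them as $v(z_i)-v(z)$ for $1\leq i\leq M$, with a common $z$. Consider the maps
\[
t_{j,i}=p^{\oplus j}\oplus q^{\oplus(L-j)}\oplus z_i\qquad(1\leq j\leq L,\ 1\leq i\leq M).
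\]
Their values under $v$ show that they lie in distinct $\sim$-classes, and that maps with different $j$ are incomparable. Choosing one $i$ for each $j$ gives $M^L$ antichains. The maps have size at most $aL+b$, where $a$ is independent of $M$ and $L$, and $b$ is independent of $L$. So $\liminf|\Id(S_n)|^{1/n}\geq M^{1/a}$ for every $M$.
\end{proof}

\begin{proposition}\label{nonabelian}
If $\V$ is nonabelian then there is $\varepsilon>0$ such that $|\Id(S_n)|\geq\varepsilon2^n$ for all $n$.
\end{proposition}

\begin{proof}
Take $\mathbf A$ as in Theorem~\ref{minimal}. In case (i) the images of term maps on $\mathbf A$ have sizes that are powers of one integer. This integer is the characteristic of the ring in the affine case, and is $|U|$ for a matrix power with $A=U^\kappa$. So Lemma~\ref{super} applies with $\mu=\lambda_{\mathbf A}$.

In case (ii), order the powers of $A$ coordinatewise. For $s\colon n\to m$, let $\mu(s)$ be the greatest $l$ for which there is a chain $\bar a_0\leq\dots\leq\bar a_l$ in $A^n$ with $s(\bar a_0)<\dots<s(\bar a_l)$. Term maps preserve the order, so $\mu$ is monotone for $\preceq$. Projecting chains gives $\mu(s\oplus t)\leq\mu(s)+\mu(t)$, and ascending in one factor after the other gives equality. Also $\mu(\id_1)>0$. Thus $\mu$ is an integer valued rank function, and Lemma~\ref{super} applies again.

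In case (iii), choose nonempty sets $U^m=Y_1\supsetneq Y_2\supsetneq\dots\supsetneq Y_{2^m}$. For each $j$ there is a polynomial retraction of $A^m$ onto $Y_j$. Write it as $t_j(\bar a,\bar x)$, where $t_j$ is a term map and $\bar a$ lists the elements of $A$. Put
\[
T_j(\bar y,\bar x)=(\bar y,t_j(\bar y,\bar x)),\qquad s_j=T_j\cdots T_1.
\]
The image of $s_j$ on $\mathbf A$ contains $\{\bar a\}\times Y_j$, on which $T_{j+1}$ is not injective. So the numbers $\lambda_{\mathbf A}(s_j)$ strictly decrease, and $|\Id(S_{m+|A|})|\geq2^m$.
\end{proof}

\subsection{Abelian varieties}

For the rest of this section $\V$ is abelian. Unless we say otherwise, terms and the relation $\preceq$ are those of $\W$.

\begin{definition}
A \emph{staircase} is a family of term maps $s_{k,j}\colon j\to j$, indexed by all $1\leq k\leq j$, such that
\[
\id_1\oplus s_{k,j}\preceq\id_1\oplus s_{k',j'}\quad\Longrightarrow\quad k\leq k'\text{ and }j\leq j'.
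\]
\end{definition}

\begin{lemma}\label{staircase}
If there is a staircase then $|\Id(S_{n+1})|\geq2^n-1$ for all $n$.
\end{lemma}

\begin{proof}
To a term map $s=s(c,\bar x)$ associate the term map $\hat s(y,\bar x)=(y,s(y,\bar x))$ of $\V$. By \eqref{klukovits}, each of $(y,s(y,\bar x))$ and $(y,s(c,\bar x))$ is obtained from the other by composing on the left with a term map of $\W$. Thus $\hat s\sim\id_1\oplus s$ in $\W$. It follows that $\hat s_{k,j}\preceq\hat s_{k',j'}$ in $\V$ only if $k\leq k'$ and $j\leq j'$.

For a nonempty subset $\{a_1<\dots<a_l\}$ of $\{1,\dots,n\}$, take the maps $\hat s_{a_i,a_{l+1-i}}$ with $i\leq(l+1)/2$. They have size at most $n+1$, and their classes form an antichain that determines the subset.
\end{proof}

\begin{lemma}\label{affine}
If $\V$ is affine over a ring $R$ that is not simple, then there is a staircase.
\end{lemma}

\begin{proof}
For a suitable $q\in R$ we let $s_{k,j}$ be the linear map with matrix $I_k\oplus qI_{j-k}$. A relation $s\preceq s'$ gives an equation $A=BA'D$ between the coefficient matrices $A,A'$, over $R$ and over each of its quotients.

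If $R$ has two distinct maximal ideals, choose $q$ congruent to $0$ modulo the first and to $1$ modulo the second. Comparing ranks over the two simple quotients gives $k\leq k'$ and $j\leq j'$.

Otherwise $R\cong M_\kappa(R_0)$, where $R_0$ is local with radical $J\neq0$ and with residue field $K$, of characteristic $p$ say. Let $J/I$ be a simple quotient of the $K$-bimodule $J/J^2$. Since $K\otimes_{\mathbb F_p}K$ is a product of copies of $K$, we have $|J/I|=|K|$. So the only right ideals of $R_1=R_0/I$ are $0$, $J/I$ and $R_1$, and these are principal. Consequently every submodule of an $m$-generated right $R_1$-module is $m$-generated.

Let $q=q_0I_\kappa$ with $q_0\in J\setminus I$. The matrix of $\id_1\oplus s_{k,j}$ has rank $\kappa(k+1)$ over $K$, and its column module over $R_1$ needs exactly $\kappa(j+1)$ generators. Neither quantity can increase on passing from $A'$ to $BA'D$.
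\end{proof}

In the absence of a Mal'cev term we have no ring to work with, and we use idempotents instead.

\begin{lemma}\label{cover}
Let $e$ be a nonconstant idempotent unary term. Either there is a staircase, or there are term maps $\beta\colon1\to L$ and $\alpha\colon L\to1$ with
\begin{equation}\label{retract}
\alpha\beta=\id_1,\qquad\beta=e^{\oplus L}\beta,\qquad\alpha=\alpha e^{\oplus L}.
\end{equation}
\end{lemma}

\begin{proof}
In the free algebra of $\W$ on one generator $x$, let $D$ be the subalgebra generated by the image of $e$. If $x\in D$ then an expression for $x$ in these generators yields \eqref{retract}. If not, factor out a congruence having $D$ as a class, which exists by Theorem~\ref{hamiltonian}. We obtain a nontrivial finite algebra $\mathbf B$ on which $e$ takes a single value.

Fix $j$, and let $m$ be greatest with $e^{\oplus m}\preceq\id_j$. It exists because $\lambda_{\mathbf A}(e)>0$ for some finite $\mathbf A\in\W$. Write $e^{\oplus m}=ab$ with $b\colon m\to j$ and $a\colon j\to m$, and put $f=be^{\oplus m}a$. Then $f$ is idempotent, $afb=e^{\oplus m}$, and $f$ takes a single value on $B^j$. Define
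\[
s_{k,j}=(x_1,\dots,x_k,f_{k+1}(\bar x),\dots,f_j(\bar x)).
\]
Since $s_{k,j}f=f$, we have $e^{\oplus(m+1)}\preceq\id_1\oplus s_{k,j}$. Therefore $\id_1\oplus s_{k,j}\not\preceq\id_j$, although $\id_1\oplus s_{k,j}\preceq\id_{j+1}$. This gives the required inequality $j\leq j'$. The inequality $k\leq k'$ follows from $\lambda_{\mathbf B}(s_{k,j})=k\log|B|$.
\end{proof}

From here until Proposition~\ref{abelian} we assume that $\V$ has no Mal'cev term. We fix a nonconstant idempotent unary term $e$ that is minimal among these in the natural order on idempotents, and we assume that \eqref{retract} holds. The word \emph{local} will mean $e$-local.

By minimality, every nonunit of $M_e$ has a constant power. Moreover, any product of more than $|M_e|$ nonunits is constant. Indeed, two of its initial segments coincide, say $u=uv$ with $v$ a nonunit, and then $u=uv^i$ for all $i$.

Put $o=e(c)$. For a local term $t$ define $t^{(i)}\in M_e$ by $t^{(i)}(z)=t(o,\dots,z,\dots,o)$, with $z$ in position $i$. By the term condition, replacing the entries $o$ by arbitrary elements of an algebra does not change the kernel of this function. In particular, $t$ depends on $x_i$ exactly when $t^{(i)}$ is nonconstant. We call $t$ \emph{radical} if no $t^{(i)}$ is a unit.

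\begin{lemma}\label{unary}
A local term that is not radical has the form $g(x_i)$ with $g\in G_e$.
\end{lemma}

\begin{proof}
Suppose for a contradiction that $t^{(1)}$ is a unit and that $q=t^{(2)}$ is nonconstant. Put $b(x,y)=t(x,y,o,\dots,o)$. By \eqref{klukovits} we have $b(z,y)=k_0(b(o,y),o,z)$ for some term $k_0$. The local term $k(u,z)=e(k_0(e(u),o,e(z)))$ then satisfies
\[
k(q(y),z)=b(z,y).
\]
Setting $z=o$ gives $k^{(1)}q=q$. So $k^{(1)}$ has no constant power, and is a unit. Setting $y=o$ shows that $z\mapsto k(q(o),z)$ is injective on $e(A)$ for every $\mathbf A\in\W$. The same is then true of $k^{(2)}$, which is therefore also a unit.

By the term condition, $k$ is a quasigroup operation on $e(A)$ for every finite $\mathbf A$. In a finite quasigroup the divisions are obtained by iterating the multiplication, so some composite $m$ of $k$ is a Mal'cev operation on $e(A)$. Taking $\mathbf A$ free of rank $2$ makes $m$ a Mal'cev operation on the image of $e$ throughout $\W$. With $m$ applied coordinatewise,
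\[
\alpha\big(m(\beta(x),\beta(y),\beta(z))\big)
\]
is now a Mal'cev term of $\W$. Replacing $c$ by $x$ gives a Mal'cev term of $\V$, a contradiction.
\end{proof}

For a local term $t$, let the \emph{depth} $\delta_i(t)$ be the greatest $l\geq0$ such that $p_1\cdots p_lt$ depends on $x_i$ for some nonunits $p_1,\dots,p_l\in M_e$. If $t$ does not depend on $x_i$, put $\delta_i(t)=-\infty$. Let $d=\delta_1(e)$, which is finite. Every depth is at most $d$, and composing on the left with a unit preserves depths.

\begin{lemma}\label{depth}
If $t$ is radical and $u_1,\dots,u_m$ are local then
\[
\delta_i\big(t(u_1,\dots,u_m)\big)\leq\max_j\delta_i(u_j)-1.
\]
In particular, a local term $u$ has $\delta_i(u)=d$ if and only if $u=g(x_i)$ with $g\in G_e$.
\end{lemma}

\begin{proof}
Let $p$ be a product of $l$ nonunits. Suppose that $pt(u_1,\dots,u_m)$ takes different values at tuples $\bar a,\bar b$ that differ only in position $i$. Replace the arguments $u_j(\bar a)$ by $u_j(\bar b)$ one at a time. At some step $j$ the value changes, and the term condition gives
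\[
pt^{(j)}u_j(\bar a)\neq pt^{(j)}u_j(\bar b).
\]
Thus $\delta_i(u_j)\geq l+1$, which proves the inequality. Taking $u_j=e(x_j)$ shows that radical terms have all depths less than $d$. The last statement now follows from Lemma~\ref{unary}.
\end{proof}

The next lemma is an analogue of the fact that projective modules over a local ring are free.

\begin{lemma}\label{free}
There are term maps $\pi\colon1\to\kappa$ and $\sigma\colon\kappa\to1$ with $\sigma\pi=\id_1$ and $\pi\sigma=e^{\oplus\kappa}$.
\end{lemma}

\begin{proof}
The map $f=\beta\alpha$ is local and idempotent, so $f_j=f_j(f_1,\dots,f_L)$ for each $j$. Let $D=\{i\mid f_i=e(x_i)\}$. If $f_j=g(x_i)$ with $g$ a unit, then $g(x_i)=gf_i$, and so $i\in D$.

Suppose that $f$ depends on $x_i$ for some $i\notin D$, and choose $j$ with $\delta_i(f_j)$ maximal. By the previous paragraph $f_j$ is radical, and then $f_j=f_j(f_1,\dots,f_L)$ contradicts Lemma~\ref{depth}. So $f$ depends only on the variables indexed by $D$. As $\alpha f\beta=\id_1$, the set $D$ is nonempty, and we may take $D=\{1,\dots,\kappa\}$.

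Put $\pi=(\beta_1,\dots,\beta_\kappa)$ and $\sigma(\bar z)=\alpha(\bar z,o,\dots,o)$. The definition of $D$ gives $\pi\sigma=e^{\oplus\kappa}$. Also $\alpha=\alpha f$ depends only on its first $\kappa$ variables, so $\sigma\pi=\alpha\beta=\id_1$.
\end{proof}

\begin{lemma}\label{positive}
If $d\geq1$ then there is a staircase.
\end{lemma}

\begin{proof}
Let $q$ be the rightmost factor in a nonconstant product of $d$ nonunits, so that $\delta_1(q)=d-1$. Put $s_{k,j}=e^{\oplus k}\oplus q^{\oplus(j-k)}$. Lemma~\ref{free} gives $\id_1\oplus s_{k,j}\sim s_{k+\kappa,j+\kappa}$. So it suffices to deduce $k\leq k'$ and $j\leq j'$ from an equation $s_{k,j}=as_{k',j'}b$, in which we may take $a$ and $b$ to be local.

Write $s=s_{k,j}$ and $s_{k',j'}b=(u_1,\dots,u_{j'})$. For each $i\leq j$ we have $s_i=a_i(u_1,\dots,u_{j'})$ and $\delta_i(s_i)\geq d-1$. If $a_i=g(x_l)$ with $g$ a unit, then $u_l=g^{-1}s_i$. If $a_i$ is radical, then Lemma~\ref{depth} provides $l$ with $\delta_i(u_l)=d$. In either case $u_l$ depends on $x_i$ and on no other variable. The assignment $i\mapsto l$ is therefore injective, and $j\leq j'$.

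If $i\leq k$ then $\delta_i(s_i)=d$, and so $\delta_i(u_l)=d$. For $l>k'$ the term $u_l=qb_l$ has all depths less than $d$. Hence $i\leq k$ implies $l\leq k'$, and $k\leq k'$.
\end{proof}

\begin{lemma}\label{zero}
If $d=0$ then $\V$ is a matrix power of a variety of group actions with constants.
\end{lemma}

\begin{proof}
Radical terms are now constant. So $e,\pi,\sigma$ satisfy Definition~\ref{type} in $\W$, and it remains to remove the symbol $c$.

For any $n$-ary term $t$, the term $\pi_it\sigma^{\oplus n}$ is local. Hence $\pi_it=(\pi_it\sigma^{\oplus n})\pi^{\oplus n}$ depends on at most one variable. Suppose that all the terms $\pi_it(c,\bar x)$ are nonconstant. Then each $\pi_it(y,\bar x)$ depends on some $x_j$, and so does not depend on $y$. As $t=\sigma\pi t$, the term $t(y,\bar x)$ does not depend on $y$. Thus $t(c,\bar x)$ is a term of $\V$.

Put $\Delta(z)=\sigma(z,\dots,z)$, so that $\pi_i\Delta=e$ for every $i$. By the criterion just proved,
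\[
e'=\Delta\pi_1,\qquad\pi'=\Delta^{\oplus\kappa}\pi,\qquad\sigma'=\sigma\pi_1^{\oplus\kappa}
\]
are term maps of $\V$. They satisfy $e'e'=e'$, $\sigma'\pi'=\id_1$ and $\pi'\sigma'=(e')^{\oplus\kappa}$. If $t$ is an $e'$-local term of $\V$ then $t=\Delta(\pi_1t\Delta^{\oplus n})\pi_1^{\oplus n}$, and the middle factor is $e$-local. So $t$ is either constant or of the form $u(x_i)$, where $u=\Delta g\pi_1$ with $g\in G_e$. In the second case $u(x)=t(x,\dots,x)$ is a term of $\V$, and some power of $u$ is $e'$. Thus $e',\pi',\sigma'$ satisfy Definition~\ref{type} in $\V$.
\end{proof}

\begin{proposition}\label{abelian}
If $\V$ is abelian and does not have independence type, then $|\Id(S_n)|\geq2^{n-1}-1$ for all $n$.
\end{proposition}

\begin{proof}
If $\V$ has a Mal'cev term then Lemma~\ref{affine} gives a staircase. Otherwise choose $e$ minimal as above. By Lemma~\ref{cover}, either there is a staircase or \eqref{retract} holds. In the latter case $d\geq1$ by Lemma~\ref{zero}, and Lemma~\ref{positive} gives a staircase. Now apply Lemma~\ref{staircase}.
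\end{proof}

\section{The Growth of the Congruence Lattice}

Combining the upper and lower bounds gives our main result.

\begin{theorem}\label{main}
Let $\V$ be a nontrivial locally finite variety, and let $S_n$ be the endomorphism monoid of its free algebra of rank $n$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\V$ is a matrix power of a variety of group actions with constants, or is affine over a finite simple ring. Then there are $B,w\in\mathbb N$ such that, for all $n\geq1$,
\[
|\Con(S_n)|\leq Bn^w.
\]
\item In every other case there is $\varepsilon>0$ such that, for all $n\geq1$,
\[
|\Con(S_n)|\geq|\Id(S_n)|\geq\varepsilon2^n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Corollary~\ref{upper}. Part (ii) follows from Propositions~\ref{nonabelian} and~\ref{abelian}.
\end{proof}

A weak bound on the number of ideals therefore has strong consequences for the whole monoid.

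\begin{corollary}
If $\liminf_n2^{-n}|\Id(S_n)|=0$, then $\V$ has independence type. In that case every $S_n$ is regular, its ideals form a chain, and $|\Con(S_n)|$ is polynomially bounded.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{model} and the paragraph following that lemma.
\end{proof}

The first example shows that the lower bound is best possible up to the constant $\varepsilon$.

\begin{example}
The free Boolean algebra of rank $n$ has $2^n$ atoms, so its endomorphism monoid is anti-isomorphic to $\mathcal T_{2^n}$. By \cite{Mal52}, the monoid $\mathcal T_N$ has $3N-1$ congruences when $N\geq4$. Hence $|\Id(S_n)|=2^n$ and $|\Con(S_n)|=3\cdot2^n-1$ for $n\geq2$.
\end{example}

\begin{example}
Let $R$ be a nonzero finite ring with identity. The variety of $R$-modules is affine over $R$. So the multiplicative monoids $M_n(R)$ have polynomially many congruences if $R$ is simple, and have at least $2^{n-1}-1$ ideals otherwise.
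\end{example}

\begin{example}
Let $M$ be a finite monoid. The variety of $M$-acts is abelian, has no Mal'cev term and no constant terms, and has $S_n\cong M\wr\mathcal T_n$. All its terms depend on just one variable, so Definition~\ref{type} can hold only with $\kappa=1$ and $e=\id_1$. Thus $M\wr\mathcal T_n$ has polynomially many congruences if $M$ is a group, and has at least $2^{n-1}-1$ ideals otherwise.
\end{example}

\begin{example}
A nontrivial locally finite variety of groups has polynomial growth exactly when it consists of the elementary abelian $p$-groups for one prime $p$. If it is nonabelian, then Lemma~\ref{super} applies with $\mu=\lambda_{\mathbf A}$ for a member $\mathbf A$ of prime order, and the growth exceeds every exponential.
\end{example}

Our lower bounds use invariants that are monotone under composition with endomorphisms, and an isomorphism between subalgebras of $\mathbf F_n$ need not extend to an endomorphism. We therefore leave open whether the same dichotomy holds for the partial automorphism monoids of the $\mathbf F_n$.

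\end{document}
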